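# Polynomial-Time Isometric Embedding into $\ell_p$ Spaces of Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Isometric Embedding problem, where a metric on $n$ points is given and the aim is to place the points in a fixed normed space so that all distances are preserved. The problem is polynomial for Euclidean spaces and NP-complete for $\ell_\infty^3$ [Edmonds, 2008]. We show that it is polynomial for $\ell_p^d$, for every fixed dimension $d$ and every fixed rational $1<p<\infty$. The same holds for every semialgebraic norm whose square is strongly convex and has a Lipschitz gradient. Convexity alone is not enough: we construct a norm on $\mathbb R^{11}$ with a strongly convex square for which the problem is $\exists\mathbb R$-complete. Our algorithm carries the lazily grown row basis of [Feldmann, Issac and Rai, 2020] over from linear to algebraic independence.

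## 1 Introduction

Recovering a point set from its pairwise distances is among the oldest problems of metric geometry (see e.g. [10, 19, 24]), and it underlies multidimensional scaling and localization. Its variants differ in the host space, in whether all distances are known, and in whether distortion is allowed. We consider the basic variant: the host is a fixed normed space $(\mathbb R^d,\|\cdot\|)$, and all distances are given and must be preserved exactly. Since Euclidean distances are usually listed by their squares, we fix a rational $q>0$ and let the input list $q$-th powers.

> **IE** (Isometric Embedding)
> **Input:** a metric $\rho$ on $[n]$, given by rationals $D_{ij}=\rho(i,j)^q$ of at most $\tau$ bits
> **Output:** YES if there are $x_1,\dots,x_n\in\mathbb R^d$ with $\|x_i-x_j\|=\rho(i,j)$ for all $i,j$, and NO otherwise

For the Euclidean norm, IE is polynomial by the theorems of Menger [19] and Schoenberg [24]. For $\ell_1^2$, which is isometric to $\ell_\infty^2$, Bandelt and Chepoi [5] showed that it suffices to test all sets of six points. Edmonds [12] gave an $O(n^2\log^2 n)$ algorithm for this plane, which Eppstein [13] and Catusse, Chepoi and Vaxès [8] improved to $O(n^2)$. Edmonds also proved that IE is NP-complete for $\ell_\infty^3$.

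This leaves the question of what happens for the exponents in between. For $p\notin\{1,2,\infty\}$ and $d\ge3$ we know of no published algorithm or hardness result. When $p$ is an even integer, the matrix $(\|x_i-x_j\|_p^p)_{ij}$ has bounded rank, and linear algebra applies. For every other $p$, such as $p=3$, its rank is unbounded already for points on a line. Our main result answers the question for all rational exponents.

**Theorem 1.** *For every fixed $d$ and every fixed rational $1<p<\infty$, IE in $\ell_p^d$ can be solved in $n^{O(d^23^d)}\tau^{O(1)}$ time. For $2\le p\le4$ it can be solved in $n^{O(d^3)}\tau^{O(1)}$ time.*

Throughout, constant factors may depend on the host space, while constants in exponents are absolute.

Our algorithm does not use that the data are distances. We state it for an arbitrary fixed symmetric semialgebraic function $F:\mathbb R^d\times\mathbb R^d\to\mathbb R$.

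> **$F$-Realization**
> **Input:** a symmetric $n\times n$ matrix $D$ of rationals of at most $\tau$ bits, whose diagonal is ignored
> **Output:** YES if there are $x_1,\dots,x_n\in\mathbb R^d$ with $F(x_i,x_j)=D_{ij}$ for all $i\ne j$, and NO otherwise

IE is the case $F(x,y)=\|x-y\|^q$. The runtime is governed by the following configurations. A **ladder** of length $r$ is a sequence of pairs $(x_1,y_1),\dots,(x_r,y_r)$ of points, with $x_i\neq y_i$, such that
$$F(x_i,x_j)=F(x_i,y_j)\quad\text{and}\quad F(y_i,x_j)=F(y_i,y_j)\qquad\text{for all } i<j. \tag{1}$$
For a norm this says that each pair lies on the bisectors of all later pairs, which does not depend on $q$. The **ladder number** of $F$ is the supremum of the lengths of its ladders.

**Theorem 2.** *If $F$ has finite ladder number $\lambda$, then $F$-Realization can be solved in $n^{O(\lambda d^2)}\tau^{O(1)}$ time.*

Theorem 1 follows by bounding the ladder number of $\ell_p^d$. A second bound gives the next result, which covers every semialgebraic norm whose unit sphere is $C^2$ with positive curvature.

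**Theorem 3.** *IE can be solved in polynomial time for every fixed semialgebraic norm whose square is strongly convex and has a Lipschitz gradient.*

### 1.1 Our techniques

We build on the algorithm of Feldmann, Issac and Rai [14] for Weighted Edge Clique Partition, which refines one of Chandran, Issac and Karrenbauer [9]. They look for a binary matrix $B$ with $k$ columns such that $BB^T$ matches a given matrix with wildcards on the diagonal. This is a realization problem for the inner product. Their basis of $B$ is grown lazily: a row joins it only when the current basis fails to handle that row. Each failure certifies linear independence, so there are at most $k$ failures.

In Section 2 we apply this rule to functions $F$ that have no low-rank structure. A basis handles a point if the coordinates of the basis, together with the values of $F$ between the basis and the point, confine the point to a short explicit list. A failure now certifies *algebraic* independence, and transcendence degree takes over the role of rank. We show that many failures would produce a long ladder. Hence every solution has a basis of at most $(2d+1)\lambda$ points.

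In Section 3 we guess the indices of this basis and treat its coordinates as a constant number of real unknowns, in the manner of Arora et al. [2] for nonnegative rank. It remains to choose one entry from each list. Unlike in [14], we do not choose greedily. Instead, the absence of long ladders implies that only polynomially many choices are consistent, and we enumerate them. Counting the solutions of a complete constraint system by a lemma of Sauer–Shelah type is an idea that also appears in [1]. The term "ladder" is borrowed from model theory [17].

The norms in Theorems 1 and 3 are strictly convex, and $\ell_\infty^3$ is not. One may therefore suspect that strict convexity is the reason for tractability. In Section 4 we refute this.

**Theorem 4.** *There is a semialgebraic norm on $\mathbb R^{11}$ whose square is strongly convex and for which IE, with $q=2$, is $\exists\mathbb R$-complete, and in particular NP-hard.*

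Thus the smoothness assumption in Theorem 3 cannot be dropped unless $\mathrm P=\exists\mathbb R$. The norm is designed to hide most of the distances, so that a complete metric can simulate a sparse linkage.

### 1.2 Related results

When the dimension is unrestricted, embeddability into $\ell_1$ is NP-complete [3]. When only some distances are given, the Euclidean problem is NP-hard on the line [22] and $\exists\mathbb R$-complete in the plane [23]. The dimension needed to realize such partial distances in $\ell_p$ and other normed spaces is studied in [11, 15]. When distortion is allowed, Matoušek and Sidiropoulos [18] showed that the optimal distortion into Euclidean space of fixed dimension is NP-hard to approximate within a polynomial factor.

Recent algorithms complete Euclidean distance matrices [16] or repair shortest-path metrics by reweighting edges [7]. They rely on Euclidean metric bases or on criteria such as the six-point theorem. Our algorithm needs no criterion of this kind.

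Theorem 2 says nothing about polyhedral norms. For example, the pairs $\big((3i+1,3i),(3i,3i+1)\big)$ form arbitrarily long ladders in $\ell_1^2$.

### 1.3 Preliminaries

We write $|x|$ for the Euclidean norm and $|x|_\infty$ for the maximum norm. A function $f$ is *strongly convex* if $f(x)-c|x|^2$ is convex for some $c>0$. A set is *semialgebraic* if it is a Boolean combination of polynomial inequalities with integer coefficients, and a function is semialgebraic if its graph is. For rational $p$, the $\ell_p$ norm is semialgebraic. A *formula* is a first-order formula in the language of ordered fields. For a tuple $w$ and a field $E$, we write $\operatorname{td}(w/E)$ for the transcendence degree of $E(w)$ over $E$.

**Fact 5** (Tarski–Seidenberg, see [6]). *For every formula there is a quantifier-free formula that is equivalent to it over all real closed fields. In particular, all real closed fields satisfy the same sentences.*

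**Fact 6** ([6, Chapter 13]). *Given $s$ integer polynomials of bounded degree in a bounded number $k$ of variables, with coefficients of $\tau$ bits, one can list all sign vectors that they attain on $\mathbb R^k$ in $O(s^{k+1}\tau^{O(1)})$ time. There are $O(s^k)$ such vectors.*

A set $S\subseteq[N]^m$ **shatters** $I\subseteq[m]$ if there are values $r_i\ne r_i'$, for $i\in I$, such that every vector in $\prod_{i\in I}\{r_i,r_i'\}$ is the restriction of a member of $S$.

**Fact 7** (Natarajan [21]). *If $S\subseteq[N]^m$ shatters no set of more than $\lambda$ indices, then $|S|\le(1+mN^2)^\lambda$.*

**Lemma 8.**
1. *Let $E$ be a subfield of a real closed field $R$. If $x\in R^d$ is the only solution of a formula with parameters in $E$, then the coordinates of $x$ are algebraic over $E$.*
2. *A fixed positive semialgebraic function has value at least $2^{-O(L)}$ at every rational point of its domain that has $L$ bits.*

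*Proof.* Each coordinate of $x$ is the only solution of a formula in one variable, which we may take to be quantifier-free. Substitute the parameters and ignore the polynomials that become zero. One of the remaining polynomials vanishes at the coordinate, since otherwise the formula would hold on a whole interval. This proves the first statement.

In the second statement, the same argument makes the value a nonzero root of a nonzero integer polynomial of bounded degree with coefficients of $O(L)$ bits. Cauchy's root bound then applies. ∎

## 2 Basis

In this section we show that every finite point set has a basis of constant size. Fix $F$ with finite ladder number $\lambda$, and let $K:=(2d+1)\lambda$. By Fact 5, $F$ is defined over every real closed field and has the same ladder number there.

The **view** of a point $x$ from a tuple of points $b=(b_1,\dots,b_m)$ is the tuple of scalars
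$$\operatorname{view}(x,b):=\big(b_1,\dots,b_m,\ F(b_1,x),\dots,F(b_m,x)\big).$$
We first bound the number of points that can be added in turn if each is transcendental over its view.

**Lemma 9.** *Let $R$ be a real closed field and $x_0,\dots,x_K\in R^d$. Then for some $j$, all coordinates of $x_j$ are algebraic over the field generated by $\operatorname{view}(x_j,(x_0,\dots,x_{j-1}))$.*

*Proof.* Let $E_j:=\mathbb Q(x_0,\dots,x_{j-1})$, and let $E_j'\supseteq E_j$ be the field generated by the view of $x_j$. By Lemma 8, the values $F(x_i,x_j)$ for $i<j$ are algebraic over $E_{j+1}$. Hence $E_j'(x_j)$ is algebraic over $E_{j+1}$. Assume for contradiction that $\operatorname{td}(x_j/E'_j)>0$ for every $j$.

We process the indices in the order $j=K,K-1,\dots,0$ and *select* some of them. For each selected $j$ we find a point $y_j\ne x_j$ such that

- (a) $F(x_i,y_j)=F(x_i,x_j)$ for all $i<j$, and
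- (b) $F(y_j,x_k)=F(y_j,y_k)$ for all selected $k>j$.

The selected pairs, in increasing order of their indices, then form a ladder.

When we reach $j$, let $w$ be the tuple of all coordinates of the pairs $(x_k,y_k)$ selected so far. If $\operatorname{td}(w/E_j)>\operatorname{td}(w/E_{j+1})$, we skip $j$. Otherwise the two degrees are equal, and we select $j$.

Let us find $y_j$ in the second case. We have
$$\operatorname{td}(w/E_j)\ \ge\ \operatorname{td}(w/E_j')\ \ge\ \operatorname{td}(w/E_j'(x_j))\ =\ \operatorname{td}(w/E_{j+1}),$$
so all four terms are equal. By additivity of the transcendence degree,
$$\operatorname{td}(x_j/E_j')+\operatorname{td}(w/E_j'(x_j))=\operatorname{td}(w/E_j')+\operatorname{td}(x_j/E_j'(w)).$$
It follows that $\operatorname{td}(x_j/E'_j(w))=\operatorname{td}(x_j/E'_j)>0$.

Conditions (a) and (b) form a formula in the unknown $y_j$ with parameters in $E_j'(w)$. The point $x_j$ is a solution: it satisfies (a) trivially, and it satisfies (b) because (a) holds for each selected $k>j$. By Lemma 8 it is not the only solution. We take any other solution as $y_j$.

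It remains to count. Consider the quantity $\operatorname{td}(w/E_j)$ just after $j$ has been processed and $w$ has been updated. It starts at $0$, never decreases, and increases at every skipped index. If $\sigma$ indices are selected in total, its final value is at most $2d\sigma$, the length of $w$. Hence at most $2d\sigma$ indices are skipped, and $K+1\le(2d+1)\sigma$. This gives a ladder of length $\sigma>\lambda$, a contradiction. ∎

For an algorithm, we need the polynomials that witness algebraicity to come from a fixed finite set. Let $h$ be a positive integer and $\zeta$ a tuple of scalars. Consider all integer polynomials $P(T,Y)$, where $Y$ is a tuple of $|\zeta|$ variables, that have total degree at most $h$ and coefficients of absolute value at most $h$. Let $Z_h(\zeta)$ be the set of roots of those $P(T,\zeta)$ that are not the zero polynomial. Put
$$\Lambda_h(\zeta):=Z_h(\zeta)^d.$$
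The size of this set is bounded in terms of $h$, $d$ and the length of $\zeta$. We say that $b$ **$h$-pins** $x$ if $x\in\Lambda_h(\operatorname{view}(x,b))$. For fixed $h$ this is expressed by a formula, and it remains true when $h$ is increased.

**Lemma 10.** *There is an $h$ such that in every sequence $x_0,\dots,x_K\in\mathbb R^d$, some $x_j$ is $h$-pinned by $(x_0,\dots,x_{j-1})$.*

*Proof.* Suppose that every $h$ has a counterexample. The counterexample for $h$ is also one for all smaller values. Their ultraproduct over a nonprincipal ultrafilter is a sequence $x_0,\dots,x_K$ over a real closed field. By Łoś's theorem, no member of it is $h$-pinned by its predecessors for any $h$.

By Lemma 9, however, all coordinates of some $x_j$ are algebraic over the field generated by its view. After clearing denominators, their minimal polynomials show that $x_j$ is $h$-pinned for some $h$. ∎

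We fix this $h$ and omit it from the notation. It depends only on $F$, and it can be found by testing $h=1,2,\dots$ with Tarski's decision procedure. We can now state the lazy rule.

**Basis rule.** *Given $x_1,\dots,x_n\in\mathbb R^d$, start with the empty tuple $B$ of indices. While there is an $i\notin B$ such that $x_B:=(x_b)_{b\in B}$ does not pin $x_i$, append $i$ to $B$.*

**Lemma 11.** *For any $x_1,\dots,x_n\in\mathbb R^d$ there is a tuple $B$ of at most $K$ distinct indices such that $x_B$ pins every $x_i$ with $i\notin B$.*

*Proof.* No point appended by the rule is pinned by the points appended before it. By Lemma 10, the rule stops after at most $K$ steps. ∎

## 3 Algorithm

We now give the algorithm for $F$-Realization and prove Theorems 1, 2 and 3. We assume $n\ge2$. The pseudocode is given in Algorithm 1.

Fix a tuple $B$ of at most $K$ distinct indices. Let $\xi=(\xi_b)_{b\in B}\in\mathbb R^{d|B|}$ be unknown positions for them. Define the **list** of index $i$ by
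$$L_i(\xi):=\begin{cases}\{\xi_i\}&\text{if } i\in B,\\ \Lambda\big(\xi,(D_{bi})_{b\in B}\big)&\text{otherwise.}\end{cases}$$
Each list is a set of points, which we order lexicographically. Its size is at most a constant $N$.

For $i\ne j$ and $r,r'\in[N]$, we call $(i,r)$ and $(j,r')$ **compatible at $\xi$** if $L_i(\xi)$ has an $r$-th element $x$, the list $L_j(\xi)$ has an $r'$-th element $y$, and $F(x,y)=D_{ij}$.

Compatibility is expressed by a formula in $\xi$ and at most $2K+1$ entries of $D$. The formula depends only on $r$, $r'$, $|B|$ and on whether and where $i$ and $j$ occur in $B$. So there are only constantly many such formulas, and by Fact 5 we may take them to be quantifier-free. Substitute the entries of $D$ for all pairs $i,j$, and clear denominators. We obtain a family $\mathcal P_B$ of $O(n^2)$ polynomials in $\xi$, of bounded degree and with coefficients of $O(\tau)$ bits. The sign vector of $\mathcal P_B$ at $\xi$ determines all compatibilities at $\xi$.

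**Algorithm 1: Algorithm for $F$-Realization**

```
1  foreach tuple B of at most K distinct indices do                 // Loop 1
2      foreach sign vector σ attained by P_B do                     // Loop 2
3          S_1 ← [N]
4          for m = 2, ..., n do                                     // Loop 3
5              S_m ← all (r_1, ..., r_m) in S_{m-1} × [N] such that (i, r_i)
                     and (m, r_m) are compatible under σ for all i < m
6          if S_n is nonempty then output YES and stop
7  output NO
```

### 3.1 Correctness of the algorithm

Consider an iteration of Loop 2 and any $\xi$ with sign vector $\sigma$. By induction on $m$, the set $S_m$ consists of exactly those tuples in $[N]^m$ whose choices are pairwise compatible at $\xi$.

**Claim 12.** *If the algorithm outputs YES, then $D$ has a realization.*

*Proof.* Take $(r_1,\dots,r_n)\in S_n$, and let $x_i$ be the $r_i$-th element of $L_i(\xi)$. Compatibility says that $F(x_i,x_j)=D_{ij}$ for all $i\ne j$. ∎

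**Claim 13.** *If $D$ has a realization, then the algorithm outputs YES.*

*Proof.* Let $x_1,\dots,x_n$ be a realization. Take $B$ from Lemma 11 and put $\xi:=x_B$. For $i\notin B$, the view of $x_i$ from $x_B$ is $(\xi,(D_{bi})_{b\in B})$, so $x_i\in L_i(\xi)$. For $i\in B$ this holds by definition. The positions of the points in their lists are pairwise compatible at $\xi$. Hence $S_n$ is nonempty in the iteration for $B$ and the sign vector of $\xi$, unless the algorithm has already output YES. ∎

### 3.2 Runtime analysis

The only step that could take exponential time is Line 5. The ladder number controls it.

**Lemma 14.** *In every iteration, $|S_m|=O(n^\lambda)$.*

*Proof.* This is clear for $m=1$, so let $m\ge2$. Fix $\xi$ with sign vector $\sigma$. Suppose that $S_m$ shatters $I$ with values $r_i\neq r_i'$. Let $x_i$ and $y_i$ be the $r_i$-th and $r_i'$-th elements of $L_i(\xi)$, so that $x_i\neq y_i$.

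For distinct $i,j\in I$, each of the four combinations of choices occurs in $S_m$. Hence $F(x_i,x_j)$, $F(x_i,y_j)$, $F(y_i,x_j)$ and $F(y_i,y_j)$ all equal $D_{ij}$. The pairs thus form a ladder, and $|I|\le\lambda$. Now apply Fact 7. ∎

Loop 1 has $O(n^K)$ iterations. By Fact 6, the sign vectors for Loop 2 can be listed in $n^{O(Kd)}\tau^{O(1)}$ time. By Lemma 14, Loop 3 takes $n^{O(\lambda)}$ time. As $K=(2d+1)\lambda$, the total is $n^{O(\lambda d^2)}\tau^{O(1)}$. This proves Theorem 2.

It remains to bound the ladder numbers. Let $F(x,y)=f(x-y)$, where $f$ is even and continuously differentiable. Consider two pairs $i<j$ of a ladder, and write $z:=x_i-x_j$, $u:=y_i-x_i$ and $v:=y_j-x_j$. By (1),
$$\begin{aligned}0&=F(x_i,y_j)+F(y_i,x_j)-F(x_i,x_j)-F(y_i,y_j)\\&=\int_0^1\big\langle\nabla f(z+tu)-\nabla f(z+tu-v),\,u\big\rangle\,dt.\end{aligned}\tag{2}$$
The first bound is the classical Monge inequality for strictly convex costs, applied in each coordinate.

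**Lemma 15.** *For $1<p<\infty$, the ladder number of $\ell_p^d$ is less than $3^d$.*

*Proof.* Take $f(z)=\sum_c|z_c|^p$. The derivative of $|t|^p$ is strictly increasing. So the contribution of coordinate $c$ to the integrand in (2) has the sign of $u_cv_c$. If the nonzero vectors $u$ and $v$ had the same sign pattern, the integral would be positive. Hence the vectors $y_i-x_i$ of a ladder have distinct nonzero sign patterns in $\{-,0,+\}^d$. ∎

**Lemma 16.** *For $2\le p\le4$, the ladder number of $\ell_p^d$ is at most $d$.*

*Proof.* We use a standard inequality (cf. [20]): if $\sum_a\nu_a=\sum_a\nu_at_a=0$, then $\sum_{a,b}\nu_a\nu_b|t_a-t_b|^p\ge0$. For $2<p<4$ it follows from the identity
$$|t|^p=c_p\int_0^\infty\big(\cos\omega t-1+\omega^2t^2/2\big)\,\omega^{-1-p}\,d\omega,\qquad c_p>0.$$
Indeed, the polynomial terms cancel in the double sum, and the cosine contributes $|\sum_a\nu_ae^{\mathrm i\omega t_a}|^2$. The cases $p=2$ and $p=4$ follow by continuity.

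Suppose that a ladder has more than $d$ pairs. Then $\sum_ia_i(y_i-x_i)=0$ for some nonzero vector $a$. Give weight $a_i$ to $y_i$ and weight $-a_i$ to $x_i$. Applying the inequality in each coordinate shows that the weighted double sum of $F(x,y)=\|x-y\|_p^p$ is nonnegative. By (2), the terms involving two different pairs cancel. So the double sum equals $-2\sum_ia_i^2\|x_i-y_i\|_p^p<0$, a contradiction. ∎

**Lemma 17.** *Suppose that $f=\|\cdot\|^2$ is strongly convex and has a Lipschitz gradient. Then the ladder number of the norm is finite.*

*Proof.* There are $c,C>0$ such that $g:=\nabla f(y)-\nabla f(y-v)$ satisfies $\langle g,v\rangle\ge c|v|^2$ and $|g|\le C|v|$ for all $y$ and $v$. Write $\hat u=u/|u|$ and $\hat v=v/|v|$. Then
$$\langle g,\hat u\rangle\ge\big(c-C|\hat u-\hat v|\big)|v|.$$
So (2) forces $|\hat u-\hat v|\ge c/C$. By comparing volumes, there are at most $(1+2C/c)^d$ unit vectors at such pairwise distances. ∎

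Together with Theorem 2, Lemmas 15 and 16 prove Theorem 1, and Lemma 17 proves Theorem 3.

## 4 Lower bound for strictly convex norms

In this section we prove Theorem 4. Membership in $\exists\mathbb R$ holds for every semialgebraic norm, so it suffices to prove hardness. We reduce from the following problem.

**Fact 18** (Schaefer [23]). *It is $\exists\mathbb R$-complete to decide whether a graph $G$ has a unit realization, that is, a map $x:V(G)\to\mathbb R^2$, not necessarily injective, with $|x_u-x_v|=1$ for every edge $uv$.*

Write points of $\mathbb R^{11}$ as $z=(m,e)$, where $m\in\mathbb R^5$ and $e=(a,b)\in\mathbb R^3\times\mathbb R^3$. Let $\pi:\mathbb R^3\to\mathbb R^2$ drop the last coordinate. In the reduction, the $m$-part of each point is a fixed label, and the $e$-part stores the position of a vertex. The direction between two labels tells the norm whether to compare the two stored positions or to ignore them.

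We begin with these directions. Let $W$ be the open set of all $w=(s,t,w_3,w_4)$ with
$$-\tfrac12<t<s<\tfrac12,\qquad|w_3|,|w_4|<1,\qquad\min(|w_3|,|w_4|)\ne s-t.$$
Put $\gamma(w):=1$ if $\min(|w_3|,|w_4|)<s-t$, and $\gamma(w):=0$ otherwise. Define
$$c(w):=(9,8,7,6,5)+\tfrac1{10}\big(s+t,\ s^2+st+t^2,\ w_3,\ w_4,\ 0\big).$$
Let $\mathcal C\subseteq\mathbb R^5$ consist of all positive multiples of signed permutations of the vectors $c(w)$.

The entries of $c(w)$ are positive and strictly decreasing, and the last one is $5$. So a point $m\in\mathcal C$ determines the signed permutation and the multiple. It then determines $w$, because $(s-t)^2=4(s^2+st+t^2)-3(s+t)^2$. Hence $\mathcal C$ is open, and $w=w(m)$ is a smooth semialgebraic function on it. Since $|c(w)|^2\ge249$ and $|c(w)|_\infty\le9.1$, we have
$$\tfrac25|m|^2\ge|m|_\infty^2\qquad\text{for } m\in\mathcal C.\tag{3}$$

For $w\in W$, define the quadratic form
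$$Q_w(a,b):=\frac{|b-ta|^2+|b-sa|^2}{(s-t)^2}+\gamma(w)\,|\pi a|^2.$$
Every $e$ can be written as $(\eta,s\eta)-(\eta',t\eta')$ with $\eta,\eta'\in\mathbb R^3$, and then
$$Q_w(e)=|\eta|^2+|\eta'|^2+\gamma(w)\,|\pi\eta-\pi\eta'|^2.\tag{4}$$
Since $|s|,|t|<\frac12$, this gives $|e|^2\le\frac52Q_w(e)$. Hence the form $R_m(e):=5Q_{w(m)}(e)-|e|^2$ satisfies $R_m(e)\ge|e|^2$. Let
$$f(m,e):=\tfrac25|m|^2+R_m(e)\qquad\text{on }\mathcal C\times\mathbb R^6.$$
This function is smooth and positive, and $f(\mu z)=\mu^2f(z)$ for all real $\mu\ne0$.

We extend $f$ from a thin neighbourhood of $\mathcal C\times\{0\}$ to a convex function by taking a supremum of tangents, as is usual in convex extension theorems (cf. [4]). For $v$ in the domain of $f$, let $g_v:=\nabla f(v)/(2\sqrt{f(v)})$. Euler's identity gives $\langle g_v,v\rangle^2=f(v)$. Call $v$ **good** if
$$|g_v|\le\tfrac23\qquad\text{and}\qquad\langle g_v,z\rangle^2\le f(z)\ \text{ for all } z\in\mathcal C\times\mathbb R^6.$$

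**Lemma 19.** *There is a positive semialgebraic function $\varepsilon$ on $\mathcal C$ such that $(m,e)$ is good whenever $|e|\le\varepsilon(m)$.*

*Proof.* Fix $m\in\mathcal C$. It suffices to show that $v=(m,e)$ is good for all small $e$. We can then let $\varepsilon(m)$ be half the supremum of the radii in $(0,1]$ that work, which is semialgebraic by Fact 5.

At $e=0$ we have $|g_v|=\sqrt{2/5}<\frac23$, so the first condition holds for small $e$. For the second condition we show that
$$\Delta:=f(z)-f(v)-\langle\nabla f(v),z-v\rangle\ge0\qquad\text{for all } z\in\mathcal C\times\mathbb R^6.$$
This suffices. Applied to $\mu z$, it reads $\mu^2f(z)-\mu\langle\nabla f(v),z\rangle+f(v)\ge0$. This holds for all real $\mu$, so the discriminant is nonpositive, which is the second condition.

Choose a closed ball of radius $r>0$ around $m$ inside $\mathcal C$. Let $C$ bound the operator norms of $R$ and of its first two derivatives on this ball. Write $z=(m+u,e+\delta)$. Let $R_m(\cdot,\cdot)$ be the bilinear form of $R_m$, and let $R'_u$ be the derivative of $R$ at $m$ in direction $u$. Then
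$$\Delta=\tfrac25|u|^2+R_{m+u}(e+\delta)-R_m(e)-2R_m(e,\delta)-R'_u(e).$$

If $|u|\le r$, we regroup the terms and obtain
$$\begin{aligned}\Delta&=\tfrac25|u|^2+R_{m+u}(\delta)+2(R_{m+u}-R_m)(e,\delta)+(R_{m+u}-R_m-R'_u)(e)\\&\ge\tfrac25|u|^2+|\delta|^2-2C|u||e||\delta|-C|u|^2|e|^2\\&\ge\big(\tfrac25-(C^2+C)|e|^2\big)|u|^2.\end{aligned}$$

If $|u|>r$, put $e':=e+\delta$. Then $-R_m(e)-2R_m(e,\delta)=R_m(e)-2R_m(e,e')$, and so
$$\Delta\ge\tfrac25|u|^2+|e'|^2-2C|e||e'|-C|u||e|^2\ge\tfrac25|u|^2-(C^2+C|u|)|e|^2.$$
Both bounds are nonnegative once $|e|$ is below a threshold that depends only on $C$ and $r$. ∎

We can now define the norm. For $z=(m,e)\in\mathbb R^{11}$, let
$$P(z):=\max\Big\{|m|_\infty^2,\ \sup_{v\text{ good}}\langle g_v,z\rangle^2\Big\},\qquad\|z\|^2:=|z|^2+P(z).$$
Let $u_1,\dots,u_5$ be the unit coordinate vectors of the $m$-part.

**Lemma 20.** *The function $\|\cdot\|$ is a semialgebraic norm with a strongly convex square, and it is invariant under signed permutations of $m$. Moreover:*
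1. *$P(z)\le|z|^2$, with equality only if $z$ is a multiple of some $u_k$;*
2. *if $|m|_\infty\ge\frac23|z|$, then $\|z\|^2=|z|^2+|m|_\infty^2$;*
3. *if $m\in\mathcal C$ and $|e|\le\varepsilon(m)$, then $\|z\|^2=\frac75|m|^2+5Q_{w(m)}(e)$.*

*Proof.* The function $\sqrt P$ is a supremum of absolute values of linear forms of bounded norm, so it is a seminorm. Hence $\|\cdot\|$ is a norm and $P$ is convex. The norm is semialgebraic by Fact 5, and it inherits the invariance from $f$.

The supremum in the definition of $P$ is at most $\frac49|z|^2$, which gives the first two items. In the third item $z$ is good, so the supremum equals $f(z)$. By (3) we get $P(z)=f(z)$, and the formula follows. ∎

We now describe the reduction. Let $G$ be a graph without isolated vertices. By adding disjoint edges, we may assume that it has at least four edges. The metric has ten **frame points**, named $\pm u_k$, and $n:=2|E(G)|+3$ **small points** $0,\dots,n-1$. The small points $0,1,2$ are *dummies*. The others correspond to the *incidences* $(v,\phi)$, where $\phi$ is an edge of $G$ and $v$ is an endpoint of $\phi$.

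Put $s_i:=i\,n^{-6}$. Choose $\alpha_i,\beta_i\in n^{-8}\cdot\{0,\dots,n-1\}$, with $\alpha_0=\beta_0=0$, such that for $i\ne j$:

- $\alpha_i=\alpha_j$ exactly if $i$ and $j$ are incidences with the same vertex;
- $\beta_i=\beta_j$ exactly if $i$ and $j$ are incidences with the same edge.

The label of $i$ is
$$m_i:=s_i\,(9,8,7,6,5)+\tfrac1{10}\big(s_i^2,\ s_i^3,\ \alpha_i,\ \beta_i,\ 0\big).$$
For $i>j$ we have $m_i-m_j=(s_i-s_j)\,c(w_{ij})$, where
$$w_{ij}:=\Big(s_i,\ s_j,\ \frac{\alpha_i-\alpha_j}{s_i-s_j},\ \frac{\beta_i-\beta_j}{s_i-s_j}\Big).$$
Each of the last two entries is either $0$ or has absolute value between $n^{-3}$ and $n^{-1}$, while $0<s_i-s_j<n^{-5}$. Thus $w_{ij}\in W$. Moreover, $\gamma(w_{ij})=1$ exactly if $i$ and $j$ are incidences that share their vertex or their edge.

The labels have $O(\log n)$ bits. By Lemma 8 there is a constant integer $C_0\ge3$ such that $\epsilon:=n^{-C_0}$ satisfies $4\epsilon\le\varepsilon(m_i-m_j)$ for all $i>j$. Let $r_i:=\epsilon$ for incidences and $r_i:=0$ for dummies. Let $\kappa_{ij}:=\epsilon^2/n^2$ if $i$ and $j$ share their edge, and $\kappa_{ij}:=0$ otherwise. We prescribe the following squared distances, which are rationals of $O(\log n)$ bits:
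$$\begin{aligned}
D(u_k,-u_k)&:=8,\qquad D(\pm u_k,\pm u_l):=3\quad(k\ne l,\text{ any signs}),\\
D(i,\pm u_k)&:=|m_i\mp u_k|^2+(m_{ik}\mp1)^2+(1+s_i^2)\,r_i^2,\\
D(i,j)&:=\tfrac75|m_i-m_j|^2+5\big(r_i^2+r_j^2+\kappa_{ij}\big).
\end{aligned}$$
Here $m_{ik}$ is the $k$-th entry of $m_i$. Since $n\ge11$, we have $|m_i|^2+(1+s_i^2)r_i^2\le1/400$. Also, by Lemma 20(2),
$$\|z\mp u_k\|^2=|z\mp u_k|^2+(z_k\mp1)^2\qquad\text{whenever }|z|\le\tfrac1{10}.\tag{5}$$

The next two lemmas relate the embeddings of $D$ to the unit realizations of $G$.

**Lemma 21.** *If $G$ has a unit realization, then $D$ has an isometric embedding.*

*Proof.* Translate each component of the realization $x$ so that $|x_v|\le n$ for all $v$. For an incidence $i=(v,\phi)$, choose $\eta_i\in\mathbb R^3$ with $|\eta_i|=\epsilon$ and $\pi\eta_i=(\epsilon/n)\,x_v$. For a dummy, let $\eta_i:=0$. Place $i$ at $(m_i,\eta_i,s_i\eta_i)$, and place each frame point at the vector it is named after.

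The distances involving frame points are correct by Lemma 20(2) and (5). The $e$-parts of two small points differ by at most $4\epsilon$. So their distance is correct by Lemma 20(3) and (4). ∎

Any three points of the instance mention at most three edges of $G$. A graph with at most three edges is 3-colourable, so it has a unit realization on the corners of a triangle. The construction above then embeds these three points. Hence $\sqrt D$ is a metric for every $G$.

**Lemma 22.** *If $D$ has an isometric embedding, then $G$ has a unit realization.*

*Proof.* We first determine the frame. Translate the embedding so that the dummy $0$ is at the origin. Its distance to both $u_k$ and $-u_k$ is $\sqrt2$, and the distance between these two is $2\sqrt2$. By strict convexity, their images are opposite vectors $\pm v_k$ with $\|v_k\|^2=2$. For $k\neq l$, the parallelogram law and the convexity of $P$ give
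$$3=\tfrac12\big(\|v_k+v_l\|^2+\|v_k-v_l\|^2\big)\ge|v_k|^2+|v_l|^2+P(v_k)=2+|v_l|^2.$$
Thus $|v_l|^2\le1\le2-|v_l|^2=P(v_l)$. By Lemma 20(1), each $v_l$ is one of the vectors $\pm u_k$. They lie on distinct axes, because $\|v_k\pm v_l\|^2=3$. Signed permutations preserve the norm, so we may assume that $v_k=u_k$ for all $k$.

Next we determine the labels. Let $z$ be the image of a small point $i$. For every $z$, the left side of (5) is at least the right side. Averaging over the two signs gives
$$|z|^2+z_k^2+2\le|m_i|^2+(1+s_i^2)r_i^2+m_{ik}^2+2.$$
So $|z|^2\le1/200$, and (5) holds with equality. Subtracting the two equations gives $z_k=m_{ik}$ for every $k$. Adding them then shows that $z=(m_i,e_i)$ with $|e_i|^2=(1+s_i^2)r_i^2$. In particular, $e_j=0$ for dummies, and $|e_i-e_j|\le4\epsilon$ for all $i,j$. Hence Lemma 20(3) applies to all pairs of small points, and yields
$$Q_{w_{ij}}(e_i-e_j)=r_i^2+r_j^2+\kappa_{ij}\qquad\text{for } i>j.\tag{6}$$

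Now let $i$ be an incidence, and write $e_i=(a,b)$. For each of the three dummies $j$ we have $\gamma(w_{ij})=0$. So (6) says that
$$|b-ta|^2+|b-s_ia|^2=\epsilon^2(s_i-t)^2$$
holds for $t=s_0,s_1,s_2$. Both sides are polynomials of degree at most two in $t$, so they are identical. Setting $t=s_i$ gives $b=s_ia$, and comparing leading coefficients gives $|a|=\epsilon$. Thus $e_i=(\eta_i,s_i\eta_i)$ with $|\eta_i|=\epsilon$.

Finally, let $i>j$ be incidences that share their vertex or their edge. By (4) and (6), $|\pi\eta_i-\pi\eta_j|^2=\kappa_{ij}$. If they share their vertex, this is $0$, so $x_v:=(n/\epsilon)\,\pi\eta_i$ depends only on the vertex $v$ of $i$. If they share the edge $uv$, it gives $|x_u-x_v|=1$. Hence $x$ is a unit realization of $G$. ∎

*Proof of Theorem 4.* The norm has the stated properties by Lemma 20, and it does not depend on $G$. The metric $D$ is computable from $G$ in polynomial time. By Lemmas 21 and 22, it embeds if and only if $G$ has a unit realization. Fact 18 completes the proof. ∎

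## 5 Conclusion and Open Problems

Isometric Embedding into $\ell_p^d$ is polynomial for every fixed $d$ and every fixed rational $1<p<\infty$. More generally, it is polynomial for every semialgebraic norm with finite ladder number, whereas strong convexity alone permits $\exists\mathbb R$-completeness. The constant $h$ comes from a compactness argument, and we give no explicit bound on it. We close with some questions that our methods do not answer.

- Must the exponent of $n$ grow with the dimension? Already for $\ell_3^d$, we do not know whether the problem is fixed-parameter tractable in $d$.
- Is the ladder number of $\ell_p^d$ polynomial in $d$ for every $1<p<\infty$? This would give a runtime of $n^{\operatorname{poly}(d)}$ for all rational exponents.
- Do the Schatten $p$-norms, for $1<p<\infty$, have finite ladder number?
- What is the smallest dimension of a strictly convex semialgebraic norm for which the problem is NP-hard?
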